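\documentclass[aps,amssymb,amsmath,onecolumn,secnumarabic]{revtex4}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{All elementary conformal boundary conditions for the $c=-2$ ghost system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the elementary conformal boundary conditions of the $bc$ system at
$c=-2$. Only Virasoro symmetry is imposed, and linearity of the gluing condition
is derived. The solutions are labelled by $SL(2,\CC)$, and an open dense set of
them is logarithmic. For every pair we construct the open string sector, prove
world-sheet duality with arbitrary bulk insertions, and find the Jordan form of
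the Hamiltonian. Although the bulk Hamiltonian is diagonalizable, Jordan blocks
of all sizes occur, even between two non-logarithmic boundary conditions.
\end{abstract}

\maketitle

\section{Introduction}

The $bc$ system at $c=-2$ has a diagonalizable bulk Hamiltonian, unlike its
relative, the symplectic fermion model \cite{Kausch}. Creutzig, Quella and
Schomerus \cite{CQS} found that it nevertheless admits a boundary condition
whose Hamiltonian has Jordan blocks of size two. They constructed the boundary
state and tested it on two annulus amplitudes. For symplectic fermions, Creutzig
and R{\o}nne \cite{CR,Thesis} later studied an $SL(2)$ family of gluing
conditions and the open strings between them. In these works the linear form of
the gluing condition is an ansatz. Conformal invariance only asks for
$T=\bar T$, and the model contains infinitely many Virasoro representations, so
there could be many more solutions. Our purpose is to find all elementary ones.

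The fields $b,c$ have weights $1,0$, with $b(z)c(w)\sim1/(z-w)$ and
$T=-{:}b\partial c{:}$. The same formulas hold for $\bar b,\bar c$. The two
fields of weight one form a column vector $\chi=(\chi^b,\chi^c)=(b,\partial c)$
with
\begin{equation}
\chi^i(z)\chi^j(w)\sim\frac{\eps^{ij}}{(z-w)^2}\ ,\qquad
\eps=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
T=-\tfrac12\,{:}\chi^T\eps\chi{:}\ .
\end{equation}
To each $g\in SL(2,\CC)$ we associate the boundary condition
\begin{equation}\label{glue}
\bar\chi=g\,\chi\ ,\qquad
g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},
\qquad\text{together with}\quad \bar c=\delta\,c\quad\text{if }\gamma=0\ .
\end{equation}
We call it Neumann (N) for $\gamma\neq0$ and Dirichlet (D) for $\gamma=0$. The
conventional condition \cite{Callan} is $g=1$, and the one solved in \cite{CQS}
is $g=-\eps$.

A boundary condition is \emph{elementary} if the only boundary fields
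annihilated by $L_{-1}$ are the multiples of the identity. We shall establish
three statements.
\begin{enumerate}
\item[(I)] The elementary conformal boundary conditions, in the sense of the
axioms of section \ref{sec:complete}, are exactly those of eq.\ (\ref{glue}),
one for each $g$. Such a boundary theory is logarithmic if and only if
$\gamma\neq0$.
\item[(II)] For any two of them, $g_+$ and $g_-$, the open and closed string
descriptions of the annulus agree for all insertions of bulk fields.
\item[(III)] For $g_+\neq g_-$ the open string Hamiltonian is diagonalizable if
$g_-^{-1}g_+$ is. Otherwise it has Jordan blocks of every size, with the
multiplicities (\ref{jordan}).
\end{enumerate}
Section \ref{sec:solve} constructs the theories and proves (III). Sections
\ref{sec:complete} and \ref{sec:cardy} prove (I) and (II).

\section{Solution of the boundary theories}\label{sec:solve}

We work on the strip $s=\ln z=t+i\sigma$, with $g_+$ imposed at $\sigma=0$ and
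$g_-$ at $\sigma=\pi$. There are three cases, NN, DN and DD. In the mixed case
we take $g_+$ to be the Dirichlet condition. Nothing is lost, because the map
$s\to i\pi-s$ preserves eq.\ (\ref{glue}), exchanges the two ends and replaces
the state space by its dual.

The relation $\bar\chi(\bar s)=g_+\chi(\bar s)$ continues $\chi$ to negative
$\sigma$. The condition at the other end becomes
\begin{equation}\label{mon}
\chi(s+2\pi i)=M\chi(s)\ ,\qquad M=g_-^{-1}g_+=e^{2\pi i(\Lambda+\nu)}\ .
\end{equation}
Here $\nu\in\{0,\frac12\}$, and $2\pi i\Lambda$ is the principal logarithm of
$M$ or of $-M$, respectively. At least one of the two exists, and either may be
used. The matrix $\Lambda$ is traceless, with eigenvalues $\pm\lambda$ and
$|\mathrm{Re}\,\lambda|<\frac12$. It obeys $\Lambda^2=\lambda^2$ and
$\eps\Lambda^T=-\Lambda\eps$. We put
\begin{equation}
\Delta=\tr M-2=-4\sin^2\pi(\lambda+\nu)\ .
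\end{equation}

The general solution of eq.\ (\ref{mon}) is $\chi=\partial\Phi$, where
\begin{equation}\label{Phi}
\Phi(s)=\xi+\frac{e^{\Lambda s}-1}{\Lambda}\,\chi_0
+\sum_{0\neq n\in\ZZ+\nu}\frac{e^{(\Lambda-n)s}}{\Lambda-n}\,\chi_n\ ,\qquad
c=\Phi^c(s)\ ,\qquad \bar c=\bigl(g_+\Phi(\bar s)\bigr)^c\ .
\end{equation}
Terms involving $\chi_0$ are absent for $\nu=\frac12$, here and below. If
$\gamma_+=0$, the constant $\xi^b$ enters none of the fields and we discard it.
Writing $\{X,Y\}$ for the matrix $\{X^i,Y^j\}$, we impose
\begin{equation}\label{comm}
\{\chi_n,\chi_{-n}\}=(n-\Lambda)\eps\ ,\qquad
\{\chi_0,\xi\}=\eps\ ,\qquad \{\xi,\xi\}=i\pi S-R\,\eps\ .
\end{equation}
The remaining pairs of modes anticommute. The matrix $R$ is
$\pi\cot\pi\Lambda-\Lambda^{-1}$ for $\nu=0$ and $-\pi\tan\pi\Lambda$ for
$\nu=\frac12$. Like the fraction multiplying $\chi_0$, it is regular at
$\lambda=0$. The symmetric matrix $S$ is still to be found.

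To check locality, put $u=s-s'$. Equations (\ref{Phi}) and (\ref{comm}) give
\[
\{\Phi(s),\Phi(s')\}=\{\xi,\xi\}+\frac{e^{\Lambda u}-1}{\Lambda}\,\eps
+\sum_{n\neq0}\frac{e^{(\Lambda-n)u}}{\Lambda-n}\,\eps\ ,
\]
with the middle term present only for $\nu=0$. At equal times $u=ix$, with
$0<|x|<2\pi$. The Fourier series
$\sum_{n\in\ZZ+\nu}e^{i(a-n)x}/(a-n)=\pi\cot\pi(a+\nu)+i\pi\sgn x$ then yields
\begin{equation}\label{eqtime}
\{\Phi(s),\Phi(s')\}=i\pi\,(S+\eps\,\sgn x)\ .
\end{equation}
The derivatives of this equation are the canonical relations of $\chi,\bar\chi$
with all fields. Conversely, those relations fix the first two entries of eq.\
(\ref{comm}). It remains to demand $\{c,c\}=\{\bar c,c\}=\{\bar c,\bar c\}=0$,
that is
\[
S^{cc}=\bigl(g_+(S-\eps)\bigr)^{cc}=\bigl(g_+Sg_+^T\bigr)^{cc}=0\ .
\]
For $\gamma_+=0$ only the entry $S^{cc}=0$ is needed. For $\gamma_+\neq0$ the
unique solution is
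\begin{equation}\label{S}
S=\begin{pmatrix}-2\delta_+/\gamma_+&1\\1&0\end{pmatrix}.
\end{equation}

In the DD case we must also impose $\bar c=\delta_-c$ at $\sigma=\pi$. Now
$\Lambda$ is upper triangular, and the condition reads
$\chi_0^c-\Lambda^c{}_c\,\xi^c=0$ for $\nu=0$ and $\xi^c=0$ for $\nu=\frac12$.
By eq.\ (\ref{comm}) the left hand sides anticommute with all modes, so we can
set them to zero.

Let $W$ be the span of the surviving components of $\chi_0$ and $\xi$. We claim
that the anticommutator is non-degenerate on $W$. In the DD case, $W$ is either
zero or spanned by the conjugate pair $\chi_0^b,\xi^c$, so the claim is clear.
For the other cases assume first that $\Delta\neq0$. The combination
$\zeta=\xi-\Lambda^{-1}\chi_0$ then anticommutes with every $\chi_n$. Write
$M=\left(\begin{smallmatrix}m_1&m_2\\ m_3&m_4\end{smallmatrix}\right)$ and use
$\cot\pi(\Lambda+\nu)=i(M-M^{-1})/\Delta$. This gives
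\[
K:=\{\zeta,\zeta\}=i\pi\Bigl(S-\frac{M-M^{-1}}{\Delta}\,\eps\Bigr)
=\frac{2\pi i}{\Delta}
\begin{pmatrix}m_2-\Delta\,\delta_+/\gamma_+&m_4-1\\ m_4-1&-m_3\end{pmatrix},
\]
of which only $K^{cc}$ is present for $\gamma_+=0$. From $\det M=1$ we have
$m_2m_3+(m_4-1)^2=m_4\Delta$, and from $g_-=g_+M^{-1}$ we have
$\gamma_-=\gamma_+m_4-\delta_+m_3$. Therefore
\begin{equation}\label{gram}
\det K=\frac{4\pi^2\gamma_-}{\gamma_+\Delta}\quad\text{(NN)}\ ,\qquad
K^{cc}=\frac{2\pi i\,\gamma_-}{\delta_+\Delta}\quad\text{(DN)}\ .
\end{equation}
For $\nu=\frac12$, where $\Delta$ never vanishes, these are the Gram
determinants of $W$. For $\nu=0$ they must be multiplied by
$\det\{\chi_0,\chi_0\}=-\lambda^2$. The product has a non-zero limit at
$\lambda=0$, which proves the claim for $\Delta=0$ as well.

The Clifford algebra of $W$ thus has a unique irreducible graded module, up to a
flip of parity. We take it as the space of ground states, annihilated by all
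$\chi_n$ with $n>0$. The state space $\cH_{g_+g_-}$ is generated from it by the
modes with $n<0$. In the DN case $\dim W$ is odd, and the graded module carries
one more operator $\eta$. It anticommutes with all modes, and we normalize it by
$\{\eta,\eta\}=1$. The numbers of ground states for NN, DN, DD are $4,4,2$ if
$\nu=0$ and $2,2,1$ if $\nu=\frac12$.

Since $\chi^T\eps\chi$ is $SL(2,\CC)$ invariant, $T=\bar T$ holds at both ends.
With the zero modes antisymmetrized, the contraction of $\chi(s)\chi(s')$ is
$-\partial_u\bigl(e^{\Lambda u}k_\nu(u)\bigr)\eps$, where
$k_0=\frac12\coth\frac u2$ and $k_{1/2}=1/(2\sinh\frac u2)$. Its expansion
begins with $\bigl(u^{-2}-\frac1{12}-\frac12(\lambda^2-\nu^2)\bigr)\eps$. Point
splitting therefore gives the Hamiltonian $H^o=L_0+\frac1{12}$ with
\begin{equation}\label{L0}
L_0=-\sum_{n>0}\chi_{-n}^T\eps\,\chi_n+h_0+\frac{\lambda^2-\nu^2}{2}\ ,\qquad
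h_0=-\tfrac12[\chi_0^b,\chi_0^c]\ .
\end{equation}
From eq.\ (\ref{comm}) we obtain $[L_0,\chi_{-n}]=(n+\Lambda)\chi_{-n}$ and, for
$\nu=0$, $h_0^2=\lambda^2/4$.

The Jordan form of $L_0$ can now be read off. Suppose first that $g_+=g_-=g$, so
that $\Lambda=\nu=0$. We denote the state space by $\cH_g$. Its vacuum
$|0\rangle$ is the ground state annihilated by $\chi_0$. For $\gamma=0$ we have
$\chi_0^c=0$, so $L_0$ is diagonalizable. For $\gamma\neq0$ the nilpotent
operator $h_0$ has rank one on the four ground states, and the largest blocks
have size two. Suppose next that $M\neq1$ is diagonalizable. Then so is
$\Lambda$, and $\lambda\neq0$ whenever $h_0$ is present. Hence $L_0$ is
diagonalizable.

In the remaining case $\tr M=\pm2$ and $\Lambda\neq0$ is nilpotent. The
nilpotent part of the oscillator sum in eq.\ (\ref{L0}) is the raising operator
of an $sl(2)$ under which each $\chi_{-n}$ is a doublet. Its blocks of size $k$
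are the $k$-dimensional irreducible representations. They are counted by the
coefficient of $y^{k-1}$ minus that of $y^{k+1}$ in
$\Pi_\nu=\prod_{0<n\in\ZZ+\nu}(1+yq^n)(1+y^{-1}q^n)$. With
$(q)_\infty=\prod_{n\geq1}(1-q^n)$, the triple product identity states that
\[
(1+y^{-1})\,\Pi_0=\sum_{m\in\ZZ}\frac{y^mq^{m(m+1)/2}}{(q)_\infty}\ ,\qquad
\Pi_{1/2}=\sum_{m\in\ZZ}\frac{y^mq^{m^2/2}}{(q)_\infty}\ .
\]
The counting functions for $\nu=0$ and $\nu=\frac12$ are therefore
\[
p_k=\frac{q^{k(k-1)/2}-q^{k(k+1)/2}}{(q)_\infty}\ ,\qquad
r_k=\frac{q^{(k-1)^2/2}-q^{(k+1)^2/2}}{(q)_\infty}\ .
\]

For $\nu=0$ we still have to include $h_0$. It vanishes in the DD case, because
$\chi_0^c=0$. In the other cases $\chi_0^b$ and $\chi_0^c$ are independent, and
their Gram matrix $-\Lambda\eps$ has rank one. So $h_0=e_1e_2$ for linear
combinations with $e_1^2\neq0$ and $e_2^2=\{e_1,e_2\}=0$. Here $e_1$ is
invertible, and $e_2$ has a conjugate partner in $W$. Thus $h_0$ has rank two on
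the four ground states, and it consists of two blocks of size two. Tensoring
such a block with one of size $k$ gives blocks of sizes $k\pm1$.

Let $N_k(q)$ be the series in which the coefficient of $q^h$ is the number of
Jordan blocks of $L_0$ with size $k\geq1$ and eigenvalue $h$. We have shown that
for non-diagonalizable $M$
\begin{equation}\label{jordan}
\begin{array}{c|cc}
N_k(q)&\quad\tr M=2\quad&\quad\tr M=-2\quad\\[1mm]\hline
\text{NN, DN}&2\,(p_{k-1}+p_{k+1})&2\,q^{-1/8}\,r_k\\[1mm]
\text{DD}&2\,p_k&q^{-1/8}\,r_k
\end{array}
\end{equation}
None of these series vanishes, which proves (III). As an example, take
$\bar c=c$ at both ends, with $\bar b=b$ at one end and
$\bar b=b+\beta\,\partial c$, $\beta\neq0$, at the other. The bulk and both
boundary theories are non-logarithmic. Yet the strings between the two branes
have blocks of each size $k$, starting at weight $k(k-1)/2$.

We finish the construction with the boundary states. Identify $t\sim t+\ell$ and
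let $w=e^{2\pi is/\ell}$. The closed string modes are defined by
\[
\chi(s)=\frac{2\pi i}{\ell}\sum_{n\in\ZZ}\chi_nw^{-n}\ ,\qquad
\bar\chi(\bar s)=-\frac{2\pi i}{\ell}\sum_{n\in\ZZ}\bar\chi_n\bar w^{-n}\ ,
\qquad\{\chi_n,\chi_{-n}\}=\{\bar\chi_n,\bar\chi_{-n}\}=n\,\eps\ .
\]
In the bulk $\chi_0=(b_0,0)$, and $b_0$ is conjugate to the constant term $c_0$
of $c$. The same holds for the barred fields. Both bulk vacua are annihilated by
$b_0,\bar b_0$, and we normalize them by $\langle0|c_0\bar c_0|0\rangle=1$.

On the circle $|w|=1$, eq.\ (\ref{glue}) asks for states annihilated by all
$\bar\chi_n+g\chi_{-n}$, and also by $\bar c_0-\delta c_0$ if $\gamma=0$. These
conditions have the solutions
\begin{equation}\label{BS}
|g\rangle=\exp\Bigl(\sum_{n>0}\frac1n\,\bar\chi_{-n}^T\eps g\,\chi_{-n}\Bigr)
\,\omega_g|0\rangle\ ,\qquad
\langle g|=\langle0|\,\omega_g
\exp\Bigl(\sum_{n>0}\frac1n\,\bar\chi_n^T\eps g\,\chi_n\Bigr)\ ,
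\end{equation}
where
\begin{equation}\label{omega}
\omega_g=\sqrt{2\pi\gamma}\quad(\gamma\neq0)\ ,\qquad
\omega_g=\sqrt{i/\delta}\;(\bar c_0-\delta c_0)\quad(\gamma=0)\ .
\end{equation}
The conditions with $n\neq0$ follow from $\eps^2=-1$ and
$\eps g^T\eps=-g^{-1}$. Those with $n=0$ say that $\bar b_0+\alpha b_0$ and
$\gamma b_0$ annihilate the state. For $\gamma=0$ this uses $\alpha\delta=1$.
The normalizations will be justified in section \ref{sec:cardy}.

\section{Completeness of the list}\label{sec:complete}

We now drop the ansatz (\ref{glue}). By a \emph{conformal boundary condition} we
mean a $\ZZ_2$-graded Virasoro module $\cH$ together with an action of the bulk
fields on the upper half plane. The module has an even vacuum with
$L_n|0\rangle=0$ for $n\geq-1$, and the following standard properties hold.
\begin{enumerate}
\item[(A1)] $\cH$ is a direct sum of finite-dimensional generalized eigenspaces
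$\cH_h$ of $L_0$, with $\mathrm{Re}\,h$ bounded below. Fields map $\cH$ into
$\prod_h\cH_h$.
\item[(A2)] The $L_n$ are the modes of both $T(z)$ and $\bar T(\bar z)$. The
fields $\phi=b,c$ obey $[L_n,\phi(z)]=z^n(z\partial+(n+1)h_\phi)\phi(z)$, and
so do $\bar b,\bar c$ with $z$ replaced by $\bar z$.
\item[(A3)] Matrix elements of radially ordered products of $b,c,\bar b,\bar c$
converge. They define correlators that are antisymmetric in the fields and obey
the bulk operator products. These are analytic in the closed upper half plane as
long as the points differ from each other and from the origin.
\item[(A4)] A linear combination of the boundary values of
$\chi,\bar\chi,c,\bar c$ vanishes if it annihilates $|0\rangle$.
\end{enumerate}
The last property is the part of the state-field correspondence that we need.
Elementary means $\ker L_{-1}=\CC|0\rangle$. We make no assumption on the
monodromy of $\chi(z)$, whose expansion may contain complex powers of $z$ and
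powers of $\ln z$.

The idea is to count degenerate states. Let $P\subset\cH$ be the space of
vectors $v$ with
\begin{equation}\label{P}
L_0v=v\ ,\qquad L_nv=0\quad(n>0)\ ,\qquad (L_{-1}^2-2L_{-2})\,v=0\ .
\end{equation}
We shall show that $\chi$ and $\bar\chi$ create four vectors in $P$, while
\begin{equation}\label{bound}
\dim P\ \leq\ 2\dim\ker L_{-1}\ .
\end{equation}

For a primary field $\phi$, the vector $\phi(z)|0\rangle$ is a series in powers
of $z$ with coefficients polynomial in $\ln z$. On it, $\partial_z$ acts as
$L_{-1}$. In each class of exponents modulo $\ZZ$, the lowest term must then be
constant. Hence $\phi(z)|0\rangle=e^{zL_{-1}}\phi(0)|0\rangle$, and
$\phi(0)|0\rangle$ is a primary state.

In the bulk vacuum module one has
$L_{-2}\chi_{-1}|0\rangle=\chi_{-3}|0\rangle
=\frac12L_{-1}^2\chi_{-1}|0\rangle$. By (A2) and (A3), the corresponding
identity of fields holds on $\cH$,
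\begin{equation}\label{null}
\tfrac12\,\partial^2\chi(z)=\sum_{n\leq-2}z^{-n-2}L_n\,\chi(z)
+\chi(z)\sum_{n\geq-1}z^{-n-2}L_n\ .
\end{equation}
It also holds for $\bar\chi$, with the same $L_n$. Applying it to the vacuum at
$z=0$, we see that $\psi^i=\chi^i(0)|0\rangle$ and
$\bar\psi^i=\bar\chi^i(0)|0\rangle$ lie in $P$.

To prove the bound (\ref{bound}), take $v\in P$ and put $F(z)=\chi^i(z)v$ and
$\theta=z\partial_z$. The two null vectors give two differential equations of
BPZ type \cite{BPZ},
\begin{align}
(\theta+2)(\theta-1)F&=2\sum_{n\geq1}z^nL_{-n}F\ ,\label{E1}\\
(\theta+2)(\theta-1)F&=2zL_{-1}\theta F+z^2(2L_{-2}-L_{-1}^2)F\ .\label{E2}
\end{align}
The first is eq.\ (\ref{null}) applied to $v$. The second is
$\chi^i(z)(L_{-1}^2-2L_{-2})v=0$. In both we have moved the $L_n$ to the left by
means of (A2).

The operator on the left is invertible on $z^r\CC[\ln z]$ unless $r=-2$ or
$r=1$. At these two values its kernel is spanned by $z^r$. Since the exponents
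are bounded below, eq.\ (\ref{E1}) shows recursively that only integers
$r\geq-2$ occur in $F$. It also shows that the term of order $z^{-2}$ is
$\Omega^iz^{-2}$, with a vector $\Omega^i$ and no logarithm. At order $z^{-1}$
the right hand sides of eqs.\ (\ref{E1}) and (\ref{E2}) are $2L_{-1}\Omega^i$
and $-4L_{-1}\Omega^i$. They must agree, so $L_{-1}\Omega^i=0$. We thus have a
linear map
\[
P\to\ker L_{-1}\oplus\ker L_{-1}\ ,\qquad v\mapsto(\Omega^b,\Omega^c)\ ,
\]
and it suffices to prove that it is injective.

Suppose $\Omega^b=\Omega^c=0$. The recursion then starts at order $z$ and
produces no logarithms, so both $\chi^i(z)v$ are power series. Let $\pi_1$ be
the projection onto $\cH_1$. Scale covariance allows us to write
\[
\pi_1\Bigl(\chi^b(z)\chi^c(z')-\frac1{(z-z')^2}\Bigr)v=z^{L_0-3}f(x)\ ,
\qquad x=z'/z\ .
\]
By (A3), $f$ is analytic for $x\neq0$ and $-\pi\leq\arg x\leq\pi$. This includes
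$x=1$, where the pole has been subtracted. For $|x|<1$ the function $f$ is a
power series, because $\chi^c(z')v$ is one. Its two boundary values on the
negative axis therefore agree on $(-1,0)$, and hence everywhere. So $f$ is
entire.

For $|x|>1$ the field $\chi^b(z)$ acts first. The same reasoning gives
$f(x)=x^{L_0-3}\tilde f(1/x)$ with a power series $\tilde f$. As $L_0-1$ is
nilpotent on $\cH_1$, this tends to zero at infinity. Liouville's theorem gives
$f=0$. On the other hand $T=-{:}\chi^b\chi^c{:}$ implies $f(1)=-L_0v=-v$. Thus
$v=0$, and the bound (\ref{bound}) is proved.

Now let the boundary condition be elementary, so that $\dim P\leq2$. The states
$\psi^b,\psi^c$ are independent. Otherwise a combination of $b$ and $\partial c$
would vanish by (A4), contradicting their operator product. So they span $P$,
and $\bar\psi=g\psi$ for a unique matrix $g$. By (A4) we have $\bar\chi=g\chi$
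along the whole real axis. Comparing operator products gives $g\eps g^T=\eps$,
that is $\det g=1$. If $\gamma=0$, the odd state
$(\bar c-\delta c)(0)|0\rangle$ is annihilated by $L_{-1}$. It must then vanish,
and (A4) gives $\bar c=\delta c$. We have derived eq.\ (\ref{glue}).

The state space is determined as well. By the doubling trick and (A3), $\cH$
carries the mode algebra (\ref{comm}) for $g_+=g_-=g$, whose relations were
forced by locality. The anticommutator is non-degenerate and the energy is
bounded below. Hence $\cH=\cH_g\otimes U$ with a multiplicity space $U$. The
$L_n$ are bilinear in the modes and act on the first factor only. So
$|0\rangle\otimes U\subset\ker L_{-1}$, and $\dim U=1$.

Conversely, each $\cH_g$ has the properties (A1), (A2) and (A4) by
construction. Property (A3) follows from Wick's theorem and eq.\ (\ref{eqtime}).
To see that $\cH_g$ is elementary, let $L_{-1}v=0$. Then $v$ generates a
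finite-dimensional module of $L_0,L_{\pm1}$, whose spectrum is symmetric about
zero. All weights in $\cH_g$ are non-negative, so $v$ is a ground state. On
ground states $L_{-1}=-\chi_{-1}^T\eps\chi_0$. Thus $\chi_0v=0$, and $v$ is a
multiple of $|0\rangle$. Together with the Jordan form found above, this proves
(I).

\section{Cardy consistency conditions}\label{sec:cardy}

We now show that all these branes are compatible with each other. Put
$q=e^{-\ell}$, $\tilde q=e^{-4\pi^2/\ell}$ and $H^c=L_0+\bar L_0+\frac16$. Let
$\Str$ be the supertrace over $\cH_{g_+g_-}$. In the DN case one of the two
boundary states is odd, and we define $\Str A=\str(\eta A)$ instead. This is the
usual rule that assigns a factor of modulus $\sqrt2$ to an unpaired Majorana
mode, see e.g.\ \cite{BST}.

Statement (II) is the following identity. For every product $X$ of fields
$b,c,\bar b,\bar c$ and their derivatives at distinct points of the annulus,
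\begin{equation}\label{cardy}
\Str\bigl(q^{H^o}X\bigr)=\langle g_+|\,X\,\tilde q^{\frac12H^c}\,|g_-\rangle\ .
\end{equation}
The fields are ordered by $t$ on the left and by $\sigma$ on the right. Flipping
the parity of $\cH_{g_+g_-}$ changes the sign of the left hand side. The claim
is that eq.\ (\ref{cardy}) holds for one of the two gradings, independently of
$X$ and $\ell$.

Assume at first that $\Delta\neq0$. We begin with one amplitude in each case,
namely $X_0=c\bar c$ for NN, $X_0=c$ for DN and $X_0=1$ for DD.

In the closed channel, only the constant terms of the fields in $X_0$
contribute, because $c_0$ and $\bar c_0$ must both be present. At each $n$ the
exponentials in eq.\ (\ref{BS}) terminate at second order, and their overlap is
$1-\tr(g_+^{-1}g_-)\,\tilde q^n+\tilde q^{2n}$. The oscillators therefore give
\[
\Theta=\tilde q^{\frac1{12}}\prod_{n\geq1}\det(1-\tilde q^nM)\ .
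\]
By eq.\ (\ref{omega}), the right hand side of eq.\ (\ref{cardy}) is $\Theta$
times
\begin{equation}\label{closed}
\sqrt{2\pi\gamma_+}\sqrt{2\pi\gamma_-}\quad\text{(NN)},\qquad
-\sqrt{i/\delta_+}\sqrt{2\pi\gamma_-}\quad\text{(DN)},\qquad
\sqrt{i/\delta_+}\sqrt{i/\delta_-}\,(\delta_--\delta_+)\quad\text{(DD)}.
\end{equation}

In the open channel, the state space is the product of a module for all the
$\chi_n$, including $\chi_0$, and a module for $\zeta$ and $\eta$. The
Hamiltonian acts on the first factor. With $\mu=\lambda+\nu$, eq.\ (\ref{L0})
shows that the supertrace over this factor is, up to sign,
\begin{equation}\label{jacobi}
q^{\frac1{12}+\frac12\mu(\mu-1)}\prod_{n\geq1}(1-q^{n-1+\mu})(1-q^{n-\mu})
=2\sin(\pi\mu)\,\Theta\ .
\end{equation}
The equality is the modular transformation of the Jacobi function $\theta_1$
divided by the Dedekind function. The square of this expression is
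$-\Delta\,\Theta^2$.

The second factor is trivial for DD. Otherwise it is the two-dimensional module
of two fermions $e_1,e_2$, which are $\zeta^b,\zeta^c$ for NN and $\eta,\zeta^c$
for DN. On it $\str1=\str e_i=0$ and $(\str e_1e_2)^2=-\det\{e_i,e_j\}$. Hence
only the $\zeta$-terms of $c=\zeta^c+\dots$ and
$\bar c=\gamma_+\zeta^b+\delta_+\zeta^c+\dots$ contribute. By eq.\
(\ref{gram}), the square of the left hand side of eq.\ (\ref{cardy}) is
$\Theta^2$ times
\begin{equation}\label{open}
\gamma_+^2\,\Delta\det K=4\pi^2\gamma_+\gamma_-\quad\text{(NN)},\qquad
\Delta K^{cc}=\frac{2\pi i\gamma_-}{\delta_+}\quad\text{(DN)},\qquad
-\Delta=-\frac{(\delta_--\delta_+)^2}{\delta_+\delta_-}\quad\text{(DD)}.
\end{equation}
These are exactly the squares of the numbers (\ref{closed}). We choose the
grading so that eq.\ (\ref{cardy}) holds for $X_0$.

For general $X$, let $D(X)$ be the difference of the two sides. By Wick's
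theorem, each side is analytic at distinct points and antisymmetric in the
fields, and its poles are dictated by the bulk operator products. Each side
obeys the two gluing conditions. Each is periodic under $s\to s+\ell$, on the
left by cyclicity of the supertrace and on the right because the modes are
integral. We assume for now that no $\tilde q^n$, $n\in\ZZ$, is an eigenvalue of
$M$, and prove $D(X)=0$ by induction on the number of fields.

If $X$ contains a component of $\chi$ or $\bar\chi$, let $X'$ be the product of
the other fields. Define $G(s)=D(\chi(s)X')$ for $0\leq\sigma\leq\pi$, and
$G(s)=g_+^{-1}D(\bar\chi(s)X')$ for $-\pi\leq\sigma\leq0$. The coefficients of
the poles of $G$ are values of $D$ on shorter products, so they vanish. Thus $G$
extends to an entire function with $G(s+\ell)=G(s)$ and $G(s+2\pi i)=MG(s)$.
Its Fourier coefficients obey $MG_n=\tilde q^nG_n$, and hence $G=0$. Derivatives
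of $\chi$ and $\bar\chi$ are covered by differentiating $G$.

If $X$ contains only $c$ and $\bar c$, the previous step shows that $D(X)$ does
not depend on the positions. By antisymmetry it vanishes unless
$X\in\{1,c,\bar c,c\bar c\}$. For NN both sides vanish on $1,c,\bar c$ for lack
of zero modes, and $c\bar c=X_0$. For DN and DD we move $\bar c$ to the
Dirichlet boundary, where it equals $\delta_+c$. This leaves $X=1$ and $X=c$.
One of these is $X_0$, and on the other both sides vanish by fermion parity. The
induction is complete.

It remains to remove the assumptions on $M$. They hold on a dense subset of each
of the families NN, DN and DD. Within a family, $\Lambda$ and the square roots
in eq.\ (\ref{omega}) are locally holomorphic in $g_\pm$. So is the Clifford
module, because the form on $W$ never degenerates. Both sides of eq.\
(\ref{cardy}) are therefore locally holomorphic, and the identity extends to all
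pairs. This proves (II), including all the logarithmic sectors.

Composite bulk fields are obtained from products $X$ by point splitting. The
same is true of the boundary fields in $\cH_{g_\pm}$, which are Wick polynomials
in boundary values of bulk fields. So eq.\ (\ref{cardy}) also holds with any
number of such fields on the two boundaries. The two tests of \cite{CQS}
correspond to $X=X_0$ with $g_-=-\eps$ and $g_+=-\eps$ or $g_+=1$.

\section{Conclusions and outlook}

The classification takes a simple form modulo symmetries. The substitutions
$b\to\alpha b+\beta\,\partial c$, $c\to\alpha^{-1}c$ preserve the operator
products and $T$. Applied to the two chiralities, they multiply $g$ from the
right and from the left by upper triangular matrices. By the Bruhat
decomposition there are two orbits, $\gamma=0$ and $\gamma\neq0$. Up to bulk
automorphisms, the conventional brane and the brane of \cite{CQS} are thus the
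only elementary conformal branes. The logarithmic one is generic, since its
orbit is open and dense.

Several ingredients come from earlier work. The $SL(2)$ gluing of $\chi$, the
oscillator part of the states (\ref{BS}) and the modular transformation of their
overlaps appear for symplectic fermions in \cite{CR,Thesis}. The bulk theory
there is logarithmic and has different zero modes. Mode algebras twisted by a
non-semisimple automorphism, and the resulting non-diagonalizable $L_0$ with
large Jordan blocks, were studied as chiral objects by Bakalov and Sullivan
\cite{Bakalov,BS}. The series $p_k$ are the familiar $sl(2)$ multiplicities of
symplectic fermions \cite{Kausch}. The exponents $-2$ and $1$ in eq.\ (\ref{E1})
reflect the known $sl(2)$-type fusion of degenerate Virasoro modules \cite{MY}.
What we have added is the proof that the list is complete, the zero mode
structure and normalizations for all pairs of $bc$ branes, world-sheet duality
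for all insertions, and the resulting multiplicities (\ref{jordan}). The
derivation of $\bar\chi=g\chi$ uses only the fields $\chi$ and $\bar\chi$. It
therefore also shows that every elementary conformal boundary condition of
symplectic fermions obeys one of the gluing conditions of \cite{CR}.

The closest analogue of (I) concerns the $SU(2)$ model at level one. There,
Gaberdiel, Recknagel and Watts \cite{GRW} obtained an $SL(2,\CC)$ family from a
sewing constraint. Choi, Lam and Rayhaun \cite{CLR} recently gave another
argument for the completeness of the unitary branes, based on a proposed
detectability principle. The bound (\ref{bound}) needs neither unitarity nor
complete reducibility, both of which fail for the ghost system.

Some questions remain open. We have not constructed the operator products of
fields that change the boundary condition, and so we have not verified the
sewing constraints \cite{Lewellen} that involve them. Nor have we classified the
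non-elementary boundary conditions, which in a non-unitary theory need not be
sums of elementary ones. The bound (\ref{bound}) holds for them as well and may
serve as a starting point.

\end{document}
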